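\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathcal{S}}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof of the propagation of maxima]{A direct proof of the propagation of maxima\\ for fully nonlinear degenerate elliptic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B50, 35J70, 35J60; Secondary: 49L25, 35H20.}
\keywords{Fully nonlinear equation, viscosity solution, subunit vector, propagation of maxima, strong maximum principle.}

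\begin{abstract}
Bardi and Goffi proved that a nonnegative maximum of a viscosity subsolution of a fully nonlinear degenerate elliptic equation spreads along the control trajectories of Lipschitz subunit vector fields. We give a self-contained proof of their theorem, under the same hypotheses, by a single maximization: that of the subsolution plus a Gaussian travelling along the trajectory. No generalized normals, Hopf-type lemma or invariance theorem are needed. The argument also yields a quantitative form of the result.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the propagation of maxima for upper semicontinuous viscosity subsolutions of
\begin{equation}\label{eq}
F(x,u,Du,D^2u)=0\quad\text{in }\Om .
\end{equation}
Here $\Om\subseteq\R^d$ is open and connected, $\Sym_d$ denotes the symmetric $d\times d$ matrices, and $F$ is a real function on $\Om\times\R\times(\R^d\setminus\{0\})\times\Sym_d$. We work under the two hypotheses of Bardi and Goffi \cite{BG}:
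\begin{itemize}
\item[(i)] $F$ is lower semicontinuous, and $F(x,r,p,X)\le F(x,s,p,Y)$ whenever $r\le s$ and $Y\le X$;
\item[(ii)] there is $\phi:(0,1]\to(0,+\infty)$ such that
\[
F(x,\xi s,\xi p,\xi X)\ge\phi(\xi)F(x,s,p,X)
\]
whenever $\xi\in(0,1]$, $s\in[-1,0]$, $x\in\Om$, $p\neq0$ and $X\in\Sym_d$.
\end{itemize}
The following notion of ellipticity along a vector field is also theirs.

\begin{defn}\label{def:sub}
A map $Z:\Om\to\R^d$ is a \emph{subunit vector field} for $F$ if, for all $x\in\Om$ and $p\in\R^d$ with $Z(x)\cdot p\ne0$, there is $\gamma>0$ such that
\[
F(x,0,p,I-\gamma\, p\otimes p)>0 .
\]
\end{defn}

To vector fields $Z_1,\dots,Z_m$ we associate the control system
\begin{equation}\label{sys}
y'(t)=\sum_{i=1}^m Z_i(y(t))\beta_i(t),\qquad \beta\text{ measurable},\quad|\beta(t)|\le1 .
\end{equation}
Our purpose is to give a short proof of the main theorem of \cite{BG}, namely Theorem 2.5 there.

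\begin{thm}[Bardi--Goffi]\label{main}
Let $F$ satisfy {\upshape(i), (ii)}, and let $Z_1,\dots,Z_m$ be locally Lipschitz subunit vector fields for $F$. If a viscosity subsolution $u\in\USC(\Om)$ of \eqref{eq} attains a nonnegative maximum at $x_0\in\Om$, then $u(y(T))=u(x_0)$ for every trajectory $y:[0,T]\to\Om$ of \eqref{sys} with $y(0)=x_0$.
\end{thm}

The choice $m=1$, $\beta\equiv\pm1$ gives \cite[Theorem 1.2]{BG}. A further consequence, \cite[Corollaries 1.3 and 2.6]{BG}, is the following.

\begin{cor}[Strong Maximum Principle]\label{smp}
In the setting of Theorem \ref{main}, suppose that any two points of $\Om$ are joined by a trajectory of \eqref{sys} in $\Om$. Then $u$ is constant. This is the case if the $Z_i$ satisfy the H\"ormander condition, i.e., they are $C^\infty$ and together with their iterated brackets span $\R^d$ at each point of $\Om$.
\end{cor}

The proof in \cite{BG} follows the scheme of Bony \cite{Bony} and has two parts. The first studies the set $K=\{u=\max u\}$ near a point where it has a generalized exterior normal. A local barrier is built there and compared with $u$ in a lens-shaped region, and a second use of the equation shows that the normal is orthogonal to the fields. The second part is an invariance theorem for closed sets, quoted from \cite{BDL2}, which turns this orthogonality into the statement that trajectories cannot leave $K$.

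The proof below does not pass through the set $K$. We fix the trajectory and maximize, jointly in $x$ and $t$, the function
\[
u(x)+\eps\exp\Big(\frac\gamma2\big(r(t)^2-|x-y(t)|^2\big)\Big),
\]
where the radius $r(t)$ grows exponentially. If the theorem failed, the maximum would be attained at a time $t<T$. Maximality in $t$ then forces $p=x-y(t)$ to be non-orthogonal to some $Z_i(x)$, with a uniform bound. Maximality in $x$ is then incompatible with Definition \ref{def:sub}. The viscosity inequality is used once, and the only other tools are compactness and calculus. The argument even proves more: a gap between $u$ and its upper bound near $y(T)$ produces a proportional gap at $y(0)$, with a factor independent of $u$ (Proposition \ref{prop}).

\smallskip
We now describe the origin of the ingredients and the closest earlier work. Gaussian barriers are due to Hopf \cite{Hopf}. Propagation along curves for classical subsolutions of degenerate equations was developed by Bony \cite{Bony}, Hill \cite{Hill}, Redheffer \cite{Red} and Amano \cite{Am}. For viscosity subsolutions it was studied by Bardi and Da Lio \cite{BDL2,BDL3}, and the use of a scaling hypothesis together with Hopf's barrier comes from \cite{BDL1}. The Lipschitz estimate \eqref{lip} below is the one that underlies Bony's invariance theorem; our exponential radius does the work of the Gronwall argument in its usual proof. Treating the time along a trajectory as an extra variable is a familiar device in the viscosity approach to optimal control, see \cite{BCD}.

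Moving barriers are classical for parabolic equations \cite{Nir,IKO,Lan}. The nearest argument that we know is that of Goffi \cite{Go}, who uses barriers in inclined cylinders for fully nonlinear uniformly parabolic equations. He recovers the uniformly elliptic Strong Maximum Principle by regarding $u$ as a stationary solution. There the time derivative of the barrier is balanced against the second order term by uniform ellipticity, which is not available under (i), (ii). In our proof the time derivative never enters the equation, and serves only to keep the contact point away from the degenerate directions. We have not found this argument in the literature.

\smallskip
Section \ref{sec:smp} contains the proofs of Theorem \ref{main} and Corollary \ref{smp}, followed by their counterparts for minima. Section \ref{sec:appl} shows that the same proof covers subelliptic equations. The strong comparison principle of \cite[Section 4]{BG} is a separate application of Theorem \ref{main} and is not revisited here.

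\section{Strong Maximum and Minimum Principles}\label{sec:smp}

\subsection{Definitions and preliminaries}
As in \cite{BG}, the definition of \cite{CIL} is relaxed so as to allow a singularity at $p=0$. Thus $u\in\USC(\Om)$ is a \emph{subsolution} of \eqref{eq} if
\[
F(x,u(x),D\varphi(x),D^2\varphi(x))\le0
\]
whenever $\varphi\in C^2(\Om)$, $u-\varphi$ has a maximum at $x$, and $D\varphi(x)\ne0$. Supersolutions are defined symmetrically.

Let $\sigma(x)$ be the $d\times m$ matrix with columns $Z_1(x),\dots,Z_m(x)$. A \emph{trajectory} of \eqref{sys} is an absolutely continuous curve in $\Om$ such that $y'=\sigma(y)\beta$ a.e., for some measurable $\beta$ with $|\beta|\le1$. Any other bound on the controls reduces to this one by rescaling time. Matrices carry the operator norm, and $\overline B(x,R)$ is the closed ball with centre $x$ and radius $R$.

\subsection{Propagation of maxima}
All the work is in the next estimate.

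\begin{prop}\label{prop}
Let $F$ and $Z_1,\dots,Z_m$ be as in Theorem \ref{main}. Let $y:[0,T]\to\Om$ be a trajectory, and let $R>0$ be such that $N:=\{x\in\R^d:\dist(x,y([0,T]))\le R\}\subset\Om$. Then there is $\kappa>0$ such that, for all $M\ge0$, all $\delta\in(0,1]$ and all subsolutions $u$ of \eqref{eq},
\[
u\le M\ \text{ in }\Om\quad\text{and}\quad u\le M-\delta\ \text{ in }\overline B(y(T),R)
\qquad\Longrightarrow\qquad u(y(0))\le M-\kappa\delta .
\]
\end{prop}

\begin{proof}
Let $L$ be a Lipschitz constant of $\sigma$ on the compact set $N$. For $t\in[0,T]$ put
\[
r(t):=Re^{(L+1)(t-T)}\le R,\qquad h(x,t):=\tfrac12\big(r(t)^2-|x-y(t)|^2\big).
\]

\emph{Step 1: choice of $\gamma$.} We claim that for some $\gamma\ge1$
\begin{equation}\label{gamma}
F_\gamma(x,p):=F(x,-1/\gamma,p,I-\gamma\,p\otimes p)>0\qquad\text{for all }(x,p)\in C,
\end{equation}
where $C$ is the compact set $\{(x,p):x\in N,\ |p|\le R,\ |\sigma(x)^Tp|\ge r(0)^2\}$. By (i), the sets $\{F_\gamma>0\}\cap C$ are open in $C$ and increase with $\gamma$, so it suffices to check that they cover $C$. If $(x,p)\in C$, then $Z_i(x)\cdot p\ne0$ for some $i$, and hence $F(x,0,p,I-\gamma_0\,p\otimes p)>0$ for some $\gamma_0>0$. For large $\gamma$, lower semicontinuity lets us replace $0$ by $-1/\gamma$, and monotonicity lets us replace $\gamma_0$ by $\gamma$. This proves the claim.

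\smallskip
\emph{Step 2: the maximization.} Set $\eps:=\delta\gamma^{-1}e^{-\gamma R^2/2}$. We will show that
\begin{equation}\label{goal}
\Phi(x,t):=u(x)+\eps\big(e^{\gamma h(x,t)}-1\big)\le M\qquad\text{in }\Om\times[0,T].
\end{equation}
At the point $(y(0),0)$ this is the assertion, with $\kappa:=\gamma^{-1}e^{-\gamma R^2/2}\big(e^{\gamma r(0)^2/2}-1\big)$.

Suppose that \eqref{goal} fails. The function $\Phi$ is upper semicontinuous, and $\Phi\le M$ outside the compact tube $\{h\ge0\}\subset N\times[0,T]$. So $\Phi$ attains its maximum over $\Om\times[0,T]$ at a point $(\bar x,\bar t)$ of the tube, and $\Phi(\bar x,\bar t)>M$. Put
\[
p:=\bar x-y(\bar t),\qquad \xi:=\eps\gamma e^{\gamma h(\bar x,\bar t)} .
\]
Then $|p|\le r(\bar t)$, and $0<\xi\le\delta\le1$ because $h\le R^2/2$. From $\Phi(\bar x,\bar t)>M$ we get
\begin{equation}\label{low}
u(\bar x)>M-\xi/\gamma\ge M-\delta .
\end{equation}
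Hence $\bar x\notin\overline B(y(T),R)$, and therefore $\bar t<T$.

\smallskip
\emph{Step 3: maximality in $t$.} For $t\in(\bar t,T]$ we have $h(\bar x,t)\le h(\bar x,\bar t)$. Since $y'=\sigma(y)\beta$ and $|\beta|\le1$, this gives
\[
\frac{r(t)^2-r(\bar t)^2}{2}\le\frac{|\bar x-y(t)|^2-|\bar x-y(\bar t)|^2}{2}
\le\int_{\bar t}^{t}\big|\sigma(y(s))^T(\bar x-y(s))\big|\,ds .
\]
The integrand is continuous. Dividing by $t-\bar t$ and letting $t\downarrow\bar t$, we find
\begin{equation}\label{lip}
(L+1)\,r(\bar t)^2\le|\sigma(y(\bar t))^Tp|\le|\sigma(\bar x)^Tp|+L|p|^2\le|\sigma(\bar x)^Tp|+L\,r(\bar t)^2 .
\end{equation}
Thus $|\sigma(\bar x)^Tp|\ge r(\bar t)^2\ge r(0)^2$. So $(\bar x,p)\in C$, and in particular $p\ne0$.

\smallskip
\emph{Step 4: maximality in $x$.} With $\varphi:=-\eps e^{\gamma h(\cdot,\bar t)}$, the function $u-\varphi$ has a maximum at $\bar x$, and
\[
D\varphi(\bar x)=\xi p\ne0,\qquad D^2\varphi(\bar x)=\xi(I-\gamma\,p\otimes p).
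\]
Moreover $u(\bar x)>-\xi/\gamma$, by \eqref{low} and $M\ge0$. The subsolution inequality, (i), (ii) and \eqref{gamma} now give, in this order,
\[
0\ge F\big(\bar x,u(\bar x),\xi p,\xi(I-\gamma\,p\otimes p)\big)
\ge F\big(\bar x,-\xi/\gamma,\xi p,\xi(I-\gamma\,p\otimes p)\big)
\ge\phi(\xi)F_\gamma(\bar x,p)>0 .
\]
This contradiction proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M:=u(x_0)\ge0$ and suppose that $u(y(T))<M$. By upper semicontinuity, $u\le M-\delta$ in $\overline B(y(T),R)$ for some $\delta\in(0,1]$ and all small $R>0$. Proposition \ref{prop} then gives $u(x_0)\le M-\kappa\delta<M$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smp}]
The first statement is immediate from Theorem \ref{main}. For the second we recall the Chow--Rashevskii theorem \cite{Chow}: under the H\"ormander condition, any two points of the connected open set $\Om$ are joined within $\Om$ by finitely many arcs of integral curves of the fields $\pm Z_i$. Such a path is a trajectory of \eqref{sys}.
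\end{proof}

\begin{rem}\label{rem}
The proof evaluates $F$ only at points with $\sigma(x)^Tp\ne0$. So it is enough that $F$ be defined, that (i) and (ii) hold, and that the subsolution inequality be required at such points. Also, (ii) is used only to preserve the sign of $F$, so the weaker form of it in \cite[Remark 2.8]{BG} suffices here too.
\end{rem}

\subsection{Propagation of minima}
Put $F^-(x,r,p,X):=-F(x,-r,-p,-X)$. If $v$ is a supersolution of \eqref{eq}, then $-v$ is a subsolution of $F^-=0$. Theorem \ref{main} and Corollary \ref{smp} therefore give the following.

\begin{cor}[Strong Minimum Principle]
Let $F^-$ satisfy {\upshape(i), (ii)}, and let $Z_1,\dots,Z_m$ be locally Lipschitz subunit vector fields for $F^-$. If a supersolution $v\in\LSC(\Om)$ of \eqref{eq} attains a nonpositive minimum at $x_0\in\Om$, then $v=v(x_0)$ along every trajectory of \eqref{sys} starting at $x_0$. Under the H\"ormander condition $v$ is constant.
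\end{cor}

\section{An application to subelliptic equations}\label{sec:appl}

Let $Z_1,\dots,Z_m$ be $C^{1,1}$ vector fields in $\Om$ and write $X_i=Z_i\cdot D$. Consider the equation
\begin{equation}\label{subell}
G\big(x,u,D_{\mathcal X}u,(D^2_{\mathcal X}u)^*\big)=0\quad\text{in }\Om,
\end{equation}
where $D_{\mathcal X}u=(X_1u,\dots,X_mu)$ and $(D^2_{\mathcal X}u)^*_{ij}=\frac12(X_iX_ju+X_jX_iu)$. The function $G$ is defined on $\Om\times\R\times(\R^m\setminus\{0\})\times\Sym_m$, and subsolutions are tested only where $D_{\mathcal X}\varphi\ne0$. We recover \cite[Corollary 1.4]{BG}.

\begin{cor}
Suppose that $G$ satisfies {\upshape(i), (ii)} and
\begin{equation}\label{ell}
\sup_{\gamma>0}G(x,0,q,Y-\gamma\,q\otimes q)>0\qquad\text{for all }x\in\Om,\ q\in\R^m\setminus\{0\},\ Y\in\Sym_m .
\end{equation}
If a subsolution $u$ of \eqref{subell} attains a nonnegative maximum at $x_0\in\Om$, then $u=u(x_0)$ along every trajectory of \eqref{sys} starting at $x_0$. Under the H\"ormander condition $u$ is constant.
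\end{cor}

\begin{proof}
By the chain rule, \eqref{subell} is \eqref{eq} with
\[
F(x,r,p,X):=G\big(x,r,\sigma(x)^Tp,\sigma(x)^TX\sigma(x)+g(x,p)\big),
\]
where $g_{ij}(x,p):=\frac12\big(DZ_j(x)Z_i(x)+DZ_i(x)Z_j(x)\big)\cdot p$ is continuous, and linear in $p$. This operator is defined where $q:=\sigma(x)^Tp\ne0$, and there it inherits (i) and (ii) from $G$. With $Y:=\sigma(x)^T\sigma(x)+g(x,p)$ we have
\[
F(x,0,p,I-\gamma\,p\otimes p)=G(x,0,q,Y-\gamma\,q\otimes q),
\]
so each $Z_i$ is subunit for $F$ by \eqref{ell}. In view of Remark \ref{rem}, Theorem \ref{main} and Corollary \ref{smp} apply.
\end{proof}

\end{document}
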